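\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}

\title{On the edge intersection problem of Erd\H os and Mullin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1977 Erd\H os asked for the least number $f(n,k)$ of edges in an $n$-vertex graph any two copies of which in $K_n$ share at least $k$ edges. For large $n$ the answer is known when $k\le 5$.
We determine $f(n,k)$ up to an additive constant for every fixed $k$: it equals $c_kn+O(1)$, where $c_k$ is a rational number given by a finite optimization problem.
It follows that the conjecture of Chung and Graham on this function, in the form $f(n,\lfloor t(t+1)/4\rfloor)=tn/2+o(n)$, is true for $2\le t\le 9$ and false for every $t\ge 10$.
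We also prove that $f(n,k)\sim \frac{\sqrt3}{2}n\sqrt k$ when $k\to\infty$ and $k=o(n)$, whereas $f(n,k)\sim\frac1{\sqrt2}n\sqrt k$ when $k/n\to\infty$.
The main tools are the sunflower lemma and the local lemma for permutations.
\end{abstract}

\section{Introduction}

A graph $G$ on $n$ vertices is \emph{packable} if $K_n$ contains two edge-disjoint copies of it. When it is not, one can ask how small the overlap of two copies can be. For a permutation $\sigma$ of $V(G)$, call an edge $uv$ of $G$ \emph{common} if $\sigma(u)\sigma(v)$ is also an edge. Let $\mu(G)$ be the least number of common edges over all $\sigma$, and for $1\le k\le\binom n2$ put
$$f(n,k)=\min\{e(G): |G|=n,\ \mu(G)\ge k\}.$$
The problem of determining or estimating $f(n,k)$ originates with Mullin and was posed by Erd\H os \cite{Er}. (Our account of \cite{Er} follows \cite{FH,Za3}.) Erd\H os also recorded the following conjecture of Chung and Graham.\footnote{In \cite{FH} the conjecture is printed with $t(t-1)$ in place of $t(t+1)$. For $t=3$ that version contradicts $f(n,1)=n-1$, while the version given here agrees with the values of $f(n,1)$, $f(n,3)$ and $f(n,5)$. We therefore take this to be the intended one. Corollary~\ref{cg-cor} settles both.}

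\begin{conj}\label{cg}
For every fixed $t\ge2$,
$$f\left(n,\left\lfloor \frac{t(t+1)}4\right\rfloor\right)=\frac{tn}2+o(n).$$
\end{conj}

Only the first few cases of the problem have been solved. Bollob\'as and Eldridge \cite{BE}, Burns and Schuster \cite{BS}, and Sauer and Spencer \cite{SS} proved that graphs with at most $n-2$ edges are packable, so the star gives $f(n,1)=n-1$. Chung, Graham and Murty (see \cite{Er}) treated $k=2$ and $k=3$, where the answer is $3n/2+O(1)$. The graph $K_{2,n-2}$ and the wheel show that $f(n,4)\le 2n-4$ and $f(n,5)\le 2n-2$, and Erd\H os asked whether these bounds are tight. For large $n$ this was confirmed recently, by Fang and Hou \cite{FH} for $k=5$ and by \.Zak \cite{Za2,Za3} for $k=4$. Fang and Hou point out that other values of $k$, and values growing with $n$, need new arguments.

For general $k$, a uniformly random permutation gives
\begin{equation}\label{average}
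f(n,k)\ge \sqrt{k\binom n2}
\end{equation}
(see \cite{Za1,Za3}), and complete bipartite graphs show that this has the right order of magnitude. Related questions on copies with small overlap were studied by Mullin, Roy and Schellenberg \cite{MRS}, Eaton \cite{Ea} and \.Zak \cite{Za1}.

We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and call $e(G)/|G|$ its \emph{density}. The degree and the neighborhood of $v$ are $d(v)$ and $N(v)$. For $U\subset V(G)$, let $\tau_G(U)$ be the number of edges with at least one end in $U$. To \emph{split} a vertex is to replace it by several new vertices and to distribute its edges among them.

Let $a\ge1$ and $r$ be integers. We call $H$ an \emph{$(a,r)$-graph} if $\tau_H(U)\ge r$ for every set $U$ of $a$ vertices. Let $\gamma(a,r)$ be the limit, as $n\to\infty$, of the least density of an $(a,r)$-graph on $n$ vertices. Thus $\gamma(a,r)=0$ for $r\le0$. We will see that the limit exists, is rational, and can be computed from finitely many linear programs. Put
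$$c_k=\min_{a\ge1}\left\{a+\gamma\left(a,\left\lceil\frac{k-a^2}2\right\rceil\right)\right\}.$$
Note that $c_k\le\lceil\sqrt k\,\rceil$, so only $a\le\lceil\sqrt k\,\rceil$ matter. Our first theorem solves the problem for every fixed $k$ up to a bounded error.

\begin{thm}\label{main1}
For every fixed $k\ge1$ we have $f(n,k)=c_kn+O(1)$.
\end{thm}

The second theorem gives $c_k$ in closed form for infinitely many $k$, and up to $o(1)$ for almost all $k$.

\begin{thm}\label{main2}
Let $k\ge1$, $t=\lceil\sqrt{3k}\,\rceil$ and $j=k-\lfloor (t-1)^2/3\rfloor$, so that $j\ge1$. Then
\begin{enumerate}
\itemsep0em
\item[(1)] $\frac t2\le c_k<\frac{t+1}2$;
\item[(2)] $c_k=\frac t2$ if and only if $j\le2$;
\item[(3)] $c_k\ge\frac{t+1}2-\frac8j$.
\end{enumerate}
\end{thm}

The first new values, derived in Section~\ref{proof2}, are
$$c_6=c_7=\tfrac52,\quad c_8=\tfrac83,\quad c_9=c_{10}=3,\quad c_{11}=c_{12}=\tfrac{16}5,\quad c_{13}=c_{14}=\tfrac72.$$
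The two theorems show that about $tn/2$ edges can force about $t^2/3$ common edges, rather than $t^2/4$. They decide every case of the conjecture.

\begin{cor}\label{cg-cor}
Conjecture~\ref{cg} is true, with error term $O(1)$, for $2\le t\le9$, and it is false for every $t\ge10$. With $t(t-1)$ in place of $t(t+1)$ it is false for every $t\ge3$.
\end{cor}

Our last theorem allows $k$ to grow with $n$. Its second part is easy, and is included because it shows that the leading constant changes when $k$ has order $n$.

\begin{thm}\label{main3}
Let $k=k(n)\le\binom n2$ and let $n\to\infty$.
\begin{enumerate}
\itemsep0em
\item[(1)] If $k\to\infty$ and $k/n\to0$, then $f(n,k)=(\frac{\sqrt3}2+o(1))n\sqrt k$.
\item[(2)] If $k/n\to\infty$, then $f(n,k)=(\frac1{\sqrt2}+o(1))n\sqrt k$.
\end{enumerate}
\end{thm}

We do not determine the bounded term in Theorem~\ref{main1}, nor the leading constant for $k=\Theta(n)$.

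Our starting point is the method of Balogh and Palmer \cite{BP} for packing large trees. They take out the few vertices of high degree together with a reserve of vertices of small degree, cover the high-degree vertices of each tree by reserve vertices of the others, and pack the remainder by a general theorem. For $k=4$ and $k=5$ a scheme of this kind was developed in \cite{FH,Za3}, and our Claim~\ref{kernel} builds on it. The main new steps are to choose the reserve as a sunflower with smallest possible kernel, and to use this kernel to reduce an arbitrary graph to an $(a,r)$-graph at the cost of $O(1)$ edges.

Section~\ref{prelim} collects the tools. Theorems~\ref{main1}, \ref{main2} and \ref{main3} are proved in Sections~\ref{proof1}, \ref{proof2} and \ref{proof3}.

\section{Preliminaries}\label{prelim}

Let $\sigma$ be a uniformly random permutation of an $n$-set $V$. A \emph{pattern} is an injection from a subset of $V$ of size one or two into $V$. It \emph{occurs} if $\sigma$ extends it, which has probability $1/n$ or $1/(n(n-1))$. Two patterns \emph{meet} if their domains intersect or their ranges intersect. For a family $\mathcal S$ of patterns, let $E_{\mathcal S}$ be the event that none of them occurs. The following goes back to Erd\H os and Spencer \cite{ES}; see Lu and Sz\'ekely \cite{LS} for the general form.

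\begin{thm}\label{lopsided}
If a pattern $Q$ meets no member of $\mathcal S$ and $\Pr(E_{\mathcal S})>0$, then $\Pr(Q\mid E_{\mathcal S})\le\Pr(Q)$.
\end{thm}

A family $\mathcal B$ of patterns has \emph{load at most $\eta$} if, for every $v\in V$, the probabilities of the members with $v$ in their domain sum to at most $\eta$, and the same holds for ranges. We use the local lemma together with the standard bound on its conditional distribution (see \cite{HSS}). The short proof is included for convenience.

\begin{claim}\label{lll}
If $\mathcal B$ has load at most $\eta\le1/16$, then $\Pr(E_{\mathcal B})>0$ and every pattern $Q$ satisfies $\Pr(Q\mid E_{\mathcal B})\le\Pr(Q)/(1-8\eta)$.
\end{claim}

\begin{proof}
We use induction on $|\mathcal B|$, the empty family being trivial. Note that $1/(1-8\eta)\le2$. For $B\in\mathcal B$ we have $\Pr(B\mid E_{\mathcal B\setminus\{B\}})\le2\eta<1$, so $\Pr(E_{\mathcal B})>0$.

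Let $\mathcal S$ consist of the members of $\mathcal B$ that do not meet $Q$. If $\mathcal S=\mathcal B$, apply Theorem~\ref{lopsided}. Otherwise, the probabilities of the members of $\mathcal B\setminus\mathcal S$ sum to at most $4\eta$, so by induction $\Pr(E_{\mathcal B}\mid E_{\mathcal S})\ge1-8\eta$. Therefore
$$\Pr(Q\mid E_{\mathcal B})\le\frac{\Pr(Q\mid E_{\mathcal S})}{\Pr(E_{\mathcal B}\mid E_{\mathcal S})}\le\frac{\Pr(Q)}{1-8\eta}.\qedhere$$
\end{proof}

A set $X$ of at least two vertices is a \emph{sunflower} with \emph{kernel} $A$ if $N(x)\cap N(x')=A$ for all distinct $x,x'\in X$. Vertices with equal neighborhoods form a sunflower, so the lemma of Erd\H os and Rado \cite{ER} gives the following.

\begin{thm}\label{sunflower}
For all $K$ and $R\ge2$ there is an $M$ such that, in any graph, every set of $M$ vertices of degree at most $K$ contains a sunflower of size $R$.
\end{thm}

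The next claim is our main packing statement. The use of non-neighbors to cover the neighbors of the reserve, and the completion by the local lemma, follow Fang and Hou \cite{FH}.

\begin{claim}\label{kernel}
For all positive integers $c,K$ there is an $R$ with the following property. Let $G$ have $n$ vertices and at most $cn$ edges. Suppose that every vertex has at least $R$ non-neighbors of degree at most $K$, and that some $R$ vertices of degree at most $K$ form a sunflower with kernel $B$. Then $\mu(G)\le|B|^2$.
\end{claim}

\begin{proof}
Put $\varepsilon=1/(40(c+1))$ and $\ell=K+2c/\varepsilon$. We take $R$, and hence $n$, to be large in terms of $c$ and $K$.

\medskip

{\bf Partition of $G$:}
Let $L$ consist of $B$ and the vertices of degree greater than $\varepsilon n$. Then $|L|\le\ell$. For each $v\in L$ choose a set $Y_v$ of $K$ non-neighbors of $v$ that have degree at most $K$ and lie outside $L$. Choosing greedily, we can make these sets pairwise disjoint and their union $Y_0$ independent.

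For a member $x$ of the sunflower put $P_x=N(x)\setminus B$ and $P_x^+=P_x\cup\{x\}$. The sets $P_x$ are pairwise disjoint, so every vertex lies in at most two of the sets $P_x^+$. Discard $x$ if $P_x^+$ intersects $L\cup Y_0\cup N(Y_0)$, or if the degrees of the vertices in $P_x$ sum to more than $\varepsilon n/\ell$. This discards at most
$$2(\ell+\ell K(K+1))+2c\ell/\varepsilon$$
members. Each $P_x^+$ intersects at most $K+1$ of the others. Hence we can choose remaining members $x_v$, one for each $v\in L$, such that the sets $P^+_{x_v}$ are pairwise disjoint.

Put $X=\{x_v:v\in L\}$ and $P=\bigcup_{v\in L}P_{x_v}$. For each $v\in L$ assign distinct vertices $y_w\in Y_v$ to the vertices $w\in P_{x_v}$, and put $Y=\{y_w:w\in P\}$. The sets $L,X,P,Y$ are pairwise disjoint. Let $W$ be their union and $V'=V(G)\setminus W$. By construction $X$ and $Y$ are independent, no edge joins $Y$ to $X\cup P$, and $N(x_v)=B\cup P_{x_v}\subset W$.

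\medskip

{\bf Packing of $W$:}
Let $\sigma$ exchange $v$ with $x_v$ for $v\in L$, and $w$ with $y_w$ for $w\in P$. Then $\sigma$ exchanges the pairs inside $L$ with those inside $X$, the pairs inside $P$ with those inside $Y$, and the $L$--$P$ pairs with the $X$--$Y$ pairs. In each case the second class contains no edge. There are no $P$--$Y$ edges either.

The $X$--$P$ pairs are exchanged with the $L$--$Y$ pairs. If $x_vw$ is an edge with $w\in P$, then $w\in P_{x_v}$, so $y_w\in Y_v$ and $vy_w$ is not an edge. Thus these pairs give no common edge.

Finally, for $u,v\in L$ the pair $ux_v$ is mapped to $x_uv$. Both are edges exactly when $u,v\in B$. So there are $|B|^2$ common edges inside $W$.

\medskip

{\bf Packing of $V'$:}
Let $\mathcal B$ consist of the following patterns on $V'$: those that map an edge of $G[V']$ onto an edge of $G[V']$, and the patterns $z\mapsto z'$ for which some $p\in W$ has $pz\in E(G)$ and $\sigma(p)z'\in E(G)$.

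A given vertex lies in the domain of at most $\varepsilon n\cdot2cn$ patterns of the first kind. In a pattern of the second kind we must have $p,\sigma(p)\in P\cup Y$, since $X$ has no neighbor in $V'$. So a given vertex lies in the domain of at most $\sum_{p\in P\cup Y}d(p)\le\varepsilon n+\ell K^2\le2\varepsilon n$ of them. The same bounds hold for ranges. As $|W|$ is bounded, the load is at most $(1+o(1))\,2\varepsilon(c+1)<1/16$. By Claim~\ref{lll} some permutation of $V'$ avoids $\mathcal B$. It extends $\sigma$ with no further common edge.
\end{proof}

The next construction generalizes the star and the wheel.

\begin{claim}\label{join}
Let $H$ be an $(a,r)$-graph on $n-a$ vertices, and let $G$ be obtained by adding $a$ vertices of degree $n-1$. Then $\mu(G)\ge\min\{n-1,a^2+2r\}$.
\end{claim}

\begin{proof}
Take two copies $G_1,G_2$ of $G$ in $K_n$, with sets of added vertices $S_1,S_2$. If $S_1$ and $S_2$ intersect, then the copies share at least $n-1$ edges. Otherwise they share the $a^2$ edges between $S_1$ and $S_2$, the at least $r$ edges of $G_1-S_1$ incident to $S_2$, and the at least $r$ edges of $G_2-S_2$ incident to $S_1$. These three sets of edges are disjoint.
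\end{proof}

It remains to study $\gamma(a,r)$. Call a graph $F$ \emph{stable} (for $a$ and $r$) if $\sum_i\tau_F(U_i)\ge r$ whenever $U_1,\dots,U_p$ are vertex sets, not necessarily disjoint or distinct, with $\sum_i|U_i|=a$. A disjoint union of copies of a stable graph is an $(a,r)$-graph. Taking one singleton $a$ times shows that a stable graph has minimum degree at least $r/a$.

In the next proof we build a graph with prescribed local statistics by pairing half-edges. This device is familiar from work on limits of graphs of large girth; see Elek \cite{El}.

\begin{claim}\label{attained}
For all $a\ge1$ and $r$ there is a stable graph of least density.
\end{claim}

\begin{proof}
For $r\le0$ take a single vertex. Let $r\ge1$, and note that $K_{r+1}$ is stable. Splitting a vertex of degree at least $2r$ into two vertices of degree at least $r$ preserves stability and lowers the density. So it suffices to consider stable graphs $F$ with maximum degree less than $2r$.

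In any graph put $\theta_1(v)=d(v)$, and let $\theta_{i+1}(v)$ be the pair formed by $\theta_i(v)$ and the multiset $\{\theta_i(u):u\in N(v)\}$. Call $\theta_{a+1}(v)$ the \emph{type} of $v$. It determines $\theta_i(v)$ for all $i\le a+1$. Let $\Theta$ be the set of types in $F$. There are only finitely many possibilities for $\Theta$. It is therefore enough to construct a stable graph $F_\Theta$, depending only on $\Theta$, whose density is at most that of $F$.

\medskip

{\bf Construction of $F_\Theta$:}
For $\theta\in\Theta$ let $\alpha(\theta)$ be its first coordinate, and let $m(\theta,\beta)$ be the multiplicity of $\beta$ in its second coordinate. Consider the polytope of probability vectors $(x_\theta)_{\theta\in\Theta}$ satisfying
\begin{equation}\label{balance}
\sum_{\theta:\,\alpha(\theta)=\alpha}m(\theta,\beta)x_\theta=\sum_{\theta:\,\alpha(\theta)=\beta}m(\theta,\alpha)x_\theta\qquad\text{for all }\alpha,\beta.
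\end{equation}
By double counting it contains the vector of type frequencies of $F$. At that vector the linear function $\frac12\sum_{\theta,\beta}m(\theta,\beta)x_\theta$ equals the density of $F$. Fix a rational point $x$ of the polytope that minimizes this function, and a positive integer $N$ such that all $Nx_\theta$ are even integers.

Take $Nx_\theta$ vertices with label $\theta$, and give each of them $m(\theta,\beta)$ half-edges marked $(\alpha(\theta),\beta)$, for every $\beta$. By (\ref{balance}) and the choice of $N$, we can pair all half-edges so that a mark $(\alpha,\beta)$ is always paired with a mark $(\beta,\alpha)$. This gives a multigraph, possibly with loops. Every finite multigraph has finite covers of arbitrarily large girth, since free groups are residually finite. Let $F_\Theta$ be a cover with all fibers of equal size and girth greater than $a+1$, with the labels lifted. It is a simple graph, and its density is at most that of $F$.

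Every vertex of $F_\Theta$ has its label as its type. Indeed, let $z$ have label $\theta_{a+1}(v)$ with $v\in V(F)$. Then $d(z)=d(v)$, and the first coordinates of the labels on $N(z)$ form the multiset $\{\theta_a(u):u\in N(v)\}$. Induction on $i$, for all $z$ at once, gives $\theta_i(z)=\theta_i(v)$ for $i\le a+1$.

\medskip

{\bf Stability of $F_\Theta$:}
Let $U$ be a connected set of at most $a$ vertices of $F_\Theta$. It induces a tree, so
$$\tau_{F_\Theta}(U)=\sum_{u\in U}d(u)-(|U|-1).$$
Root this tree. We define a homomorphism $\phi$ from it to $F$ that is injective on each neighborhood and preserves $\theta_{a+1-i}$ at the vertices of depth $i$. Send the root to a vertex of the same type. If $u$ has depth $i\le a-1$ and $\phi(u)$ is defined, then some bijection from $N(u)$ to $N(\phi(u))$ preserves $\theta_{a-i}$. The parent of $u$, if there is one, has the same value of $\theta_{a-i}$ as its image, so we can choose the bijection to agree with $\phi$ there. Use it to map the children of $u$. Note that $\phi$ preserves degrees.

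Put $w(v)=|\phi^{-1}(v)|$ and $W_i=\{v\in V(F):w(v)\ge i\}$ for $i\ge1$. Then $\sum_i|W_i|=|U|$. The tree edges mapped onto an edge $vv'$ form a matching, so there are at most $\min\{w(v),w(v')\}$ of them. Hence
$$\sum_i\tau_F(W_i)=\sum_vw(v)d(v)-\sum_{vv'\in E(F)}\min\{w(v),w(v')\}\le\tau_{F_\Theta}(U).$$

Now take vertex sets of $F_\Theta$ with total size $a$. Breaking each into its connected components does not change the sum of the values of $\tau$. Replacing each component by its sets $W_i$ keeps the total size and does not increase this sum. As $F$ is stable, the sum is at least $r$.
\end{proof}

\begin{claim}\label{gamma}
Let $F$ be a stable graph of least density. The least number of edges in an $(a,r)$-graph on $n$ vertices is $\frac{e(F)}{|F|}n+O(1)$, where the error depends only on $a$ and $r$. In particular, $\gamma(a,r)=e(F)/|F|$.
\end{claim}

\begin{proof}
We may assume that $r\ge1$ and $n$ is large. For the upper bound, take $\lfloor n/|F|\rfloor$ disjoint copies of $F$ and join each remaining vertex to $r$ others.

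For the lower bound, let $H$ be an $(a,r)$-graph on $n$ vertices. If $1\le|U|\le a$ and $\tau_H(U)<r$, call $(|U|,\tau_H(U))$ the \emph{shape} of $U$. There are at most $ar$ shapes. A shape is \emph{rare} if there are no $a$ pairwise disjoint sets of that shape. For each rare shape take a maximal family of pairwise disjoint sets of that shape, and let $Z$ be the union of all these sets. Then $|Z|\le a^3r$, and every set of rare shape intersects $Z$. Add at most $a^3r^2$ edges to obtain a graph $H'$ in which all vertices of $Z$ have degree at least $r$.

Suppose that nonempty sets $U_i$ of total size $a$ satisfy $\sum_i\tau_{H'}(U_i)<r$. They avoid $Z$, so their shapes in $H$ are not rare. We can then greedily choose pairwise disjoint sets $U_i'$ of the same shapes, because fewer than $a$ vertices have been used before each choice. Their union $U$ has $a$ vertices and $\tau_H(U)<r$, a contradiction. Thus $H'$ is stable, and $e(H)\ge\frac{e(F)}{|F|}n-a^3r^2$.
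\end{proof}

In particular $\gamma(a,r)$ is rational, and it can be found by constructing the finitely many graphs $F_\Theta$ and testing each for stability.

\section{Proof of Theorem~\ref{main1}}\label{proof1}

\begin{proof}
Claims~\ref{join} and \ref{gamma}, applied with a value of $a$ that attains $c_k$, give $f(n,k)\le c_kn+O(1)$.

Suppose that the lower bound fails. Then there is a sequence of graphs $G$, of orders $n\to\infty$, such that
\begin{equation}\label{counter}
\mu(G)\ge k\qquad\text{and}\qquad c_kn-e(G)\to\infty.
\end{equation}
Below, limits and $O(1)$ terms refer to this sequence, and we discard finitely many of its members whenever necessary. As $c_k\le k$, we have $e(G)\le kn$. Put $K=4k^2$. Call a vertex \emph{low} if its degree in $G$ is at most $K$, and \emph{high} otherwise. At least $n/2$ vertices are low.

\medskip

{\bf The almost universal vertices:}
For each vertex count the other low vertices not adjacent to it, and list these numbers as $\nu_1\le\nu_2\le\dots\le\nu_n$. A vertex whose number is at most $n/4$ has degree at least $n/4-1$, so there are at most $9k$ such vertices. Hence there is a least $s\ge0$ for which $\nu_{s+1}$ is unbounded. Pass to a subsequence on which $\nu_{s+1}\to\infty$, and let $S$ be the set of the first $s$ vertices in the list. All but $O(1)$ low vertices are adjacent to every vertex of $S$.

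\medskip

{\bf The smallest kernel:}
By Theorem~\ref{sunflower}, our graphs contain sunflowers of low vertices of unbounded size. Their kernels have at most $K$ vertices. Let $a\ge0$ be the least integer such that sunflowers of low vertices with a kernel of size $a$ have unbounded size. After passing to a subsequence, each $G$ has such a sunflower $X$, with kernel $A$, where $|X|\to\infty$. Every vertex of $S$ has two neighbors in $X$. Thus $S\subset A$, and in particular $s\le a$.

We next find a set $Z\supset S$ with $|Z|=O(1)$ such that
\begin{equation}\label{Z}
S\subset N(v)\ \text{ and }\ |N(v)\cap Z|\ge a\qquad\text{for every low }v\notin Z.
\end{equation}
For as long as possible, choose distinct low vertices $x_1,x_2,\dots$ such that $x_i$ has fewer than $a$ neighbors in $N(x_1)\cup\dots\cup N(x_{i-1})$. A sunflower among these vertices has a kernel of size less than $a$, so by the choice of $a$ its size is bounded. By Theorem~\ref{sunflower} the process stops after $O(1)$ steps. Let $Z$ consist of the chosen vertices, their neighbors, the set $S$, and the low vertices that are not adjacent to all of $S$. Then (\ref{Z}) holds.

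\medskip

{\bf Packing of $G$:}
Let $U$ be any set of $s$ vertices outside $S$, and put $G'=G-(S\cup U)$. Then $e(G')\le2k|G'|$, and every vertex of $G'$ has at least $\nu_{s+1}-2s$ non-neighbors of degree at most $K$ in $G'$. Moreover, $X\setminus(S\cup U)$ is a sunflower in $G'$ whose kernel $A\setminus(S\cup U)$ has at most $a-s$ vertices. These bounds do not depend on $U$. By Claim~\ref{kernel}, some permutation $\sigma$ of $V(G')$ has at most $(a-s)^2$ common edges.

Extend $\sigma$ to $V(G)$ by exchanging $S$ and $U$. At most $s^2$ common edges join $S$ to $U$. At most $\tau_{G-S}(U)$ common edges are incident to $U$ but not to $S$. A common edge incident to $S$ but not to $U$ is mapped to an edge incident to $U$ but not to $S$, so there are at most $\tau_{G-S}(U)$ of these as well. Therefore
\begin{equation}\label{key}
k\le s^2+(a-s)^2+2\tau_{G-S}(U).
\end{equation}

\medskip

{\bf Counting the edges:}
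Put $r=\lceil(k-a^2)/2\rceil$, and let $m$ be the number of high vertices outside $Z$. For each low vertex outside $Z$ delete $a$ of its edges to $Z$, including its $s$ edges to $S$. This is possible by (\ref{Z}). The resulting graph $G^-$ satisfies
\begin{equation}\label{count}
e(G)=a(n-|Z|-m)+e(G^-),
\end{equation}
and the high vertices outside $Z$ have kept all their edges.

\medskip

{\bf Case A: $r\le0$.}
Here $a^2\ge k$, so $a\ge1$ and $c_k\le a$. Also $e(G^-)\ge Km/2\ge c_km$. By (\ref{count}) we get $e(G)\ge c_k(n-|Z|)$, contrary to (\ref{counter}).

\medskip

{\bf Case B: $r\ge1$.}
Here $a^2<k$, so (\ref{key}) rules out $s=0$. Thus $1\le s\le a\le k$ and $r\le k$. Let $U$ be a set of $s$ low vertices outside $Z$. Exactly $s(a-s)$ edges of $G-S$ incident to $U$ were deleted. By (\ref{key}),
$$\tau_{G^-}(U)\ge\frac{k-s^2-(a-s)^2}2-s(a-s)=\frac{k-a^2}2.$$
As $s\le a$, every set of $a$ low vertices outside $Z$ is incident to at least $r$ edges of $G^-$.

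Add at most $r|Z|$ edges to $G^-$ so that all vertices of $Z$ have degree at least $r$. Then split each high vertex outside $Z$ into $2k+1$ vertices of degree at least $r$, which is possible since $K\ge(2k+1)k$. The result is an $(a,r)$-graph on $n+2km$ vertices. Write $\gamma=\gamma(a,r)$. Claim~\ref{gamma} gives
$$e(G^-)\ge\gamma(n+2km)-O(1).$$
Since $r\ge1$, a stable graph has no isolated vertex, so $\gamma\ge1/2$ and $2k\gamma\ge a$. Now (\ref{count}) yields
$$e(G)\ge(a+\gamma)n+(2k\gamma-a)m-O(1)\ge c_kn-O(1),$$
again contrary to (\ref{counter}).
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{proof2}

By Claim~\ref{gamma} it suffices to estimate densities of stable graphs. The constant $3$ in the theorem comes from the identity
\begin{equation}\label{identity}
3(a^2+2ad)=(2a+d)^2-(a-d)^2.
\end{equation}

\begin{proof}
We treat the upper and lower bounds separately.

\medskip

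{\bf Upper bounds:}
Let $w\ge2$ be an integer, let $a\ge1$ be the integer nearest to $w/3$, and put $d=w-2a\ge0$. Then $|a-d|\le1$, so $a^2+2ad=\lfloor w^2/3\rfloor$ by (\ref{identity}). Let $F$ be a $(d+1)$-regular graph of girth greater than $a$. Every nonempty set $U$ of at most $a$ vertices induces a forest, so $\tau_F(U)\ge d|U|+1$. Hence $F$ is stable for $r=ad+1$, and
\begin{equation}\label{upper1}
c_k\le\frac{w+1}2\qquad\text{whenever }k\le\lfloor w^2/3\rfloor+2.
\end{equation}

Now delete one edge of $F$. Its ends are then at distance at least $a$, so a connected set $U$ of at most $a$ vertices contains at most one of them. Such a set is still incident to at least $d|U|$ edges. The new graph is therefore stable for $r=ad$, and
\begin{equation}\label{upper2}
c_k<\frac{w+1}2\qquad\text{whenever }k\le\lfloor w^2/3\rfloor.
\end{equation}
Taking $w=t$ in (\ref{upper2}) gives the upper bound in (1). If $j\le2$ and $k\ge2$, then taking $w=t-1$ in (\ref{upper1}) gives $c_k\le t/2$. For $k=1$ this holds as well, since $c_1\le1$.

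\medskip

{\bf The lower bound in (1):}
From now on let $a$ attain the minimum in the definition of $c_k$. Put $r=\lceil(k-a^2)/2\rceil$ and $d=\max\{0,\lceil r/a\rceil\}$, and let $F$ be a stable graph of least density. Its minimum degree is at least $d$, so $c_k\ge a+d/2$. Also
$$k\le a^2+2r\le a^2+2ad,$$
so $2a+d\ge t$ by (\ref{identity}). This completes (1) and the ``if'' part of (2). Since $c_k<(t+1)/2$, we in fact have $2a+d=t$.

\medskip

{\bf The case of equality:}
Suppose that $c_k=t/2$. Then $F$ is $d$-regular. If $d=0$, then $k\le a^2\le(2a-1)^2/3+1$. If $d=1$, then $F$ is a matching, so $r\le\lceil a/2\rceil$ and $k\le a^2+a+1\le(2a)^2/3+2$.

If $d\ge2$, let $C$ be the vertex set of a component of $F$. We have $\tau_F(C)\le(d-1)|C|$, and $\tau_F(U)\le(d-1)|U|+1$ for every connected $U\subset C$. Apply stability to $\lfloor a/|C|\rfloor$ copies of $C$ and at most one such $U$. This gives $r\le a(d-1)+1$, so $k\le a^2+2a(d-1)+2\le(t-1)^2/3+2$ by (\ref{identity}).

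In all three cases $k\le(t-1)^2/3+2$, that is, $j\le2$. This proves (2).

\medskip

{\bf The bound in (3):}
By (1) we may assume that $j\ge17$. As $3k\ge(t-1)^2-1+3j$, identity (\ref{identity}) gives
$$(a-d)^2\le t^2-3k\le2t-3j\le2t-51<t^2/25.$$
Thus $a-d<(2a+d)/5$, so $a<2d$. The same chain gives $j\le2t/3\le4d$. Moreover, $\lfloor(t-1)^2/3\rfloor\ge a^2+2a(d-1)$ by (\ref{identity}), and so
$$r\ge a(d-1)+j/2.$$

For a vertex $v$ of $F$ let $\omega(v)=d(v)-d+1\ge1$, and let $p(v)$ be the number of its neighbors of degree $d$. If $U$ consists of $v$ and some of these neighbors, then $\tau_F(U)\le(d-1)|U|+\omega(v)$. We can choose $\lceil a/(p(v)+1)\rceil$ such sets with total size $a$. By stability,
$$\omega(v)\left(\frac a{p(v)+1}+1\right)\ge\frac j2.$$
If $\omega(v)\le j/4$, this gives $p(v)\le4a\omega(v)/j$. If $\omega(v)>j/4$, then $p(v)\le d+\omega(v)\le(4d/j+1)\omega(v)$. In both cases
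\begin{equation}\label{pv}
p(v)\le8d\omega(v)/j.
\end{equation}

Write the average degree of $F$ as $d+1-x$, so that $c_k=(t+1-x)/2$ and $x>0$. At least $x|F|$ vertices have degree $d$, so $\sum_vp(v)\ge dx|F|$. On the other hand, $\sum_v\omega(v)=(2-x)|F|\le2|F|$. Summing (\ref{pv}) over $v$ gives $x\le16/j$, which proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cg-cor}]
Let $k=\lfloor t(t+1)/4\rfloor$. For $t=2,\dots,9$ the values of $k$ are $1,3,5,7,10,14,18,22$, and the values of $\lfloor(t-1)^2/3\rfloor$ are $0,1,3,5,8,12,16,21$. In each case $\lceil\sqrt{3k}\,\rceil=t$ and $j\le2$, so $c_k=t/2$.

For $t\ge10$ we have $k\le\lfloor(t-1)^2/3\rfloor$: both sides are $27$ when $t=10$, and $3t(t+1)\le4(t-1)^2$ when $t\ge11$. Hence $c_k<t/2$ by (\ref{upper2}).

Applying these results with $t-1$ in place of $t$ gives $c_{\lfloor t(t-1)/4\rfloor}\le(t-1)/2$ for every $t\ge3$. All three assertions now follow from Theorem~\ref{main1}.
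\end{proof}

The values listed in the introduction follow from Theorem~\ref{main2}(2), except for $k=8,11,12$. For these we compute $\gamma(2,2m)$ for $m\ge1$. A stable graph $F$ has minimum degree at least $m$ and no two adjacent vertices of degree $m$. Thus
$$|F|=\sum_{uv\in E(F)}\left(\frac1{d(u)}+\frac1{d(v)}\right)\le e(F)\left(\frac1m+\frac1{m+1}\right).$$
The stable graph $K_{m,m+1}$ gives equality, so $\gamma(2,2m)=m(m+1)/(2m+1)$. Hence $a=2$ gives the value $8/3$ for $k=8$ and $16/5$ for $k=11,12$. By the minimum degree bound, every other $a$ gives at least $3$ and $7/2$, respectively.

\section{Proof of Theorem~\ref{main3}}\label{proof3}

When $k$ grows with $n$, the sunflower lemma is too weak for our purposes. We still send the vertices of high degree to vertices of low degree and pack the low-degree part with itself, but we now do both at random and estimate the expected number of common edges that remain.

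\begin{proof}
We prove the two bounds in (1), and then (2).

\medskip

{\bf The lower bound in (1):}
Let $G$ have $n$ vertices and $m$ edges, with $\mu(G)\ge k$. We may assume that $m\le n\sqrt k=o(n^{3/2})$. Let $L$ be the set of vertices of degree greater than $\sqrt n$, so $|L|\le2m/\sqrt n$. Let $\mathcal B$ consist of the patterns $u\mapsto v$ with $u,v\in L$, and the patterns that map an edge of $G-L$ onto an edge of $G-L$. Its load is at most
$$\max\left\{\frac{|L|}n,\ \frac{2m\sqrt n}{n(n-1)}\right\}=o(1).$$
Choose $\sigma$ uniformly among the permutations that avoid $\mathcal B$. By Claim~\ref{lll} such permutations exist, and every pattern occurs with probability at most $(1+o(1))/n^2$.

Let $m'=\tau_G(L)$. We count the patterns that map an edge $e$ onto an edge $e'$ and can still occur. At least one of $e,e'$ is incident to $L$. There are $4m'(m-m')$ patterns in which exactly one is. If both are, then at most one of the two bijections from $e$ to $e'$ can occur, since no vertex of $L$ is mapped into $L$. This gives at most $m'^2$ further patterns. The total is at most $m'(4m-3m')\le4m^2/3$. Taking expectations,
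$$k\le\mu(G)\le(1+o(1))\frac{4m^2}{3n^2},$$
as required.

\medskip

{\bf The upper bound in (1):}
Let $a$ be the least positive integer with $3a^2-2a^{3/2}\ge k$. Then $a=(1+o(1))\sqrt{k/3}=o(\sqrt n)$. Put $N=\lfloor(n-a)/2\rfloor$. Erd\H os and Tur\'an \cite{ET} showed that $\{1,\dots,M\}$ contains a set of size $\Omega(\sqrt M)$ whose nonzero differences are distinct. Taking $M=\lfloor N/2\rfloor$, we obtain a set $D\subset\mathbb Z_N$ of size $a$ whose nonzero differences are distinct modulo $N$.

Take two copies of $\mathbb Z_N$, and join $x$ in the first to $y$ in the second if $y-x\in D$. This graph is $a$-regular and has no $4$-cycle, so any $a$ of its vertices span at most $a^{3/2}$ edges. If $n-a$ is odd, add a vertex adjacent to all others; its degree exceeds $a^2$. We obtain an $(a,r)$-graph on $n-a$ vertices with $r=\lceil a^2-a^{3/2}\rceil$. As $k\le\min\{n-1,a^2+2r\}$, Claim~\ref{join} gives
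$$f(n,k)\le an+\frac{an}2+n=\left(\frac{\sqrt3}2+o(1)\right)n\sqrt k.$$

\medskip

{\bf The bounds in (2):}
The lower bound is (\ref{average}). For the upper bound, suppose first that $k\le n^{7/4}$. Put $q=\lfloor n/\sqrt{2k+n}\rfloor$, so that $q\to\infty$, and let $G$ be a union of $q$ disjoint cliques whose orders are as equal as possible. Then $e(G)\le n^2/(2q)=(1+o(1))n\sqrt{k/2}$. Two copies of $G$ cut the vertex set into at most $q^2$ cells, each of which is a clique in both copies. By convexity they share at least $(n^2/q^2-n)/2\ge k$ edges.

Now suppose that $k>n^{7/4}$, and define $p>0$ by $p^2\binom n2=k+n^{5/3}$. If $p\ge1$, then $k=(1-o(1))\binom n2$ and $K_n$ gives the bound. Otherwise let $G$ be the random graph $G(n,p)$. For a fixed permutation, the number of common edges has mean at least $p^2\binom n2$, and it changes by at most $2$ when one pair is altered. By the bounded differences inequality \cite{Mc}, it is less than $k$ with probability at most
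$$\exp\left(-\frac{2n^{10/3}}{4\binom n2}\right)\le\exp(-n^{4/3})=o(1/n!).$$
So with probability tending to $1$ we have both $\mu(G)\ge k$ and $e(G)=(1+o(1))p\binom n2=(1+o(1))n\sqrt{k/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} J. Balogh and C. Palmer. On the tree packing conjecture. \emph{SIAM J. Discrete Math.} 27 (2013), 1995--2006.

\bibitem{BE} B. Bollob\'as and S. E. Eldridge. Packings of graphs and applications to computational complexity. \emph{J. Combin. Theory Ser. B} 25 (1978), 105--124.

\bibitem{BS} D. Burns and S. Schuster. Every $(p,p-2)$ graph is contained in its complement. \emph{J. Graph Theory} 1 (1977), 277--279.

\bibitem{Ea} N. Eaton. A near packing of two graphs. \emph{J. Combin. Theory Ser. B} 80 (2000), 98--103.

\bibitem{El} G. Elek. On the limit of large girth graph sequences. \emph{Combinatorica} 30 (2010), 553--563.

\bibitem{Er} P. Erd\H os. Problems and results in combinatorial analysis. In \emph{Proc. Eighth Southeastern Conference on Combinatorics, Graph Theory and Computing}, 1977.

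\bibitem{ER} P. Erd\H os and R. Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{ES} P. Erd\H os and J. Spencer. Lopsided Lov\'asz local lemma and Latin transversals. \emph{Discrete Appl. Math.} 30 (1991), 151--154.

\bibitem{ET} P. Erd\H os and P. Tur\'an. On a problem of Sidon in additive number theory, and on some related problems. \emph{J. London Math. Soc.} 16 (1941), 212--215.

\bibitem{FH} C. Fang and J. Hou. On the Erd\H os five-edge intersection problem. arXiv:2608.13071, 2026.

\bibitem{HSS} B. Haeupler, B. Saha and A. Srinivasan. New constructive aspects of the Lov\'asz local lemma. \emph{J. ACM} 58 (2011), Article 28.

\bibitem{LS} L. Lu and L. Sz\'ekely. Using Lov\'asz local lemma in the space of random injections. \emph{Electron. J. Combin.} 14 (2007), R63.

\bibitem{Mc} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, Cambridge University Press, 1989, 148--188.

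\bibitem{MRS} R. C. Mullin, B. K. Roy and P. J. Schellenberg. Isomorphic subgraphs having minimal intersections. \emph{J. Austral. Math. Soc. Ser. A} 35 (1983), 287--306.

\bibitem{SS} N. Sauer and J. Spencer. Edge disjoint placement of graphs. \emph{J. Combin. Theory Ser. B} 25 (1978), 295--302.

\bibitem{Za1} A. \.Zak. Near packings of graphs. \emph{Electron. J. Combin.} 20(2) (2013), P36.

\bibitem{Za2} A. \.Zak. An asymptotic solution to the Erd\H os four-edge intersection problem. arXiv:2608.17727, 2026.

\bibitem{Za3} A. \.Zak. The Erd\H os four-edge intersection problem. arXiv:2608.25153, 2026.

\end{thebibliography}

\end{document}
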